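\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of nonlinear stability]{A short proof of nonlinear stability for the modified Mullins--Sekerka and the surface diffusion flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acerbi, Fusco, Julin and Morini proved that the modified Mullins--Sekerka flow and the surface diffusion flow in the three-dimensional torus, started near a strictly stable critical set, converge exponentially fast to one of its translates. We give a single short proof of both results, with the original hypotheses and norms. It rests on an energy estimate for the chemical potential, in which the Dirichlet form is frozen at the critical set.
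\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long-time behavior of two volume preserving motions of sets $E_t$ in the unit flat torus $\T^3$. Let $V_t$ be the outer normal velocity of $\pa E_t$ and $H_{\pa E_t}$ the sum of its principal curvatures. The first motion is the \emph{modified Mullins--Sekerka flow}
\begin{equation}\label{MS}
V_t=[\pa_\nu w_{E_t}]\qquad\text{on }\pa E_t.
\end{equation}
The bracket denotes the outer trace minus the inner one and, for a fixed $\gamma\ge0$,
\[
\begin{cases}\Delta w_E=0&\text{in }\T^3\setminus\pa E,\\ w_E=H_{\pa E}+4\gamma v_E&\text{on }\pa E,\end{cases}
\qquad\qquad
\begin{cases}-\Delta v_E=2(\chi_E-|E|)\quad\text{in }\T^3,\\ \int_{\T^3}v_E=0.\end{cases}
\]
The second one, for which we always take $\gamma=0$, is the \emph{surface diffusion flow}
\begin{equation}\label{SD}
V_t=\Delta_\tau H_{\pa E_t}\qquad\text{on }\pa E_t.
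\end{equation}
Along both flows the sharp-interface Ohta--Kawasaki energy
\[
J(E):=\mathcal H^2(\pa E)+\gamma\int_{\T^3}|Dv_E|^2
\]
decreases, at a rate given by the \emph{dissipation}
\[
\D(E):=\int_{\T^3}|Dw_E|^2\quad\text{for \eqref{MS}},\qquad\quad
\D(E):=\int_{\pa E}|D_\tau H_{\pa E}|^2\quad\text{for \eqref{SD}}.
\]
A smooth set $F$ is critical if its \emph{chemical potential} $H_{\pa F}+4\gamma v_F$ is constant on $\pa F$. It is strictly stable if, moreover, the second variation of $J$ is positive on the volume preserving variations orthogonal to translations. We give a new proof of the following result of Acerbi, Fusco, Julin and Morini \cite[Theorems 3.4 and 4.3]{AFJM}. The precise statement is Theorem~\ref{main}.

\medskip
\noindent{\bf Main Result.} {\em Let $F\subset\T^3$ be a strictly stable critical set. Let $E_0$ be a normal graph over $F$ with $|E_0|=|F|$, subject to a given $C^{2,\alpha}$ bound. If $|E_0\Delta F|$ and $\D(E_0)$ are small, the flow issuing from $E_0$ is global and tends exponentially fast to a translate of $F$, in $W^{5/2,2}$ for \eqref{MS} and in $W^{3,2}$ for \eqref{SD}.}
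\medskip

Let us recall what is known. The stability of spheres was obtained by energy methods in \cite{Chen,Wh} and by center manifold theory in \cite{ES,EMS}. Abstract stability principles for manifolds of equilibria can be found in \cite{PSZ,MW}. For general strictly stable sets there are two approaches. The original one \cite{AFJM}, presented in detail in \cite{DDM} and extended to higher dimensions for \eqref{SD} in \cite{DFM}, differentiates $\D(E_t)$ in time. This produces the second variation together with cubic remainders, which are controlled by layer potential estimates for \eqref{MS} and by geometric interpolation inequalities for \eqref{SD}, in both cases on the moving surface. The second approach is due to De Gennaro, Diana, Kubin and Kubin \cite{DDKK} for \eqref{SD} and to De Gennaro and Kubin \cite{DK2} for \eqref{MS}. It combines a quantitative Alexandrov inequality, the quantitative minimality theorem of \cite{AFM}, and parabolic Schauder estimates worked out for each flow. For data close to $F$ in $C^{1,1}$ and in $C^{3,\alpha}$, respectively, it gives smooth convergence in every dimension, which we do not address here.

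Our argument runs as follows. We describe $E_t$ by a function $u$ on $\pa F$, and call $g$ the chemical potential, read on $\pa F$, minus its average. Both flows take the form $\dot u=-\Lambda_ug$, where $\Lambda_u$ is the operator of a Dirichlet form, and $\D(E_t)=\la\Lambda_ug,g\ra$. In place of $\D(E_t)$ we differentiate the comparable quantity $\la\Lambda_0g,g\ra$. Since $\Lambda_0$ does not depend on time, the chain rule gives
\begin{equation}\label{idea}
\frac12\frac{d}{dt}\la\Lambda_0g,g\ra=-Q_u(\Lambda_ug,\Lambda_0g),
\end{equation}
where $Q_u$ is the Hessian of $J$ in the variable $u$. No cubic remainder appears. The right-hand side is a small perturbation of $-Q_0(\Lambda_0g,\Lambda_0g)$, which is negative definite because a chemical potential is always almost orthogonal to translations. Hence $g$ decays exponentially, and an elliptic estimate transfers the decay to the surface.

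Apart from the short-time existence theorem used in \cite{AFJM}, we only need textbook Sobolev and elliptic estimates on the fixed smooth set $F$ and its complement. In particular, we use neither the minimality theorem of \cite{AFM} nor parabolic smoothing estimates. The dimension enters through the embeddings $H^{5/2}(\pa F)\subset C^{1,1/4}$ and $H^2(\pa F)\subset C^{0,\alpha}$, and through the algebra property of $H^2$.

Several ideas are borrowed. From \cite{AFJM} we take the plan of proving decay of the dissipation, the orthogonality of the chemical potential to translations, the treatment of disconnected boundaries, and the restart of the flow at a well chosen time. Freezing a quadratic form at the equilibrium goes back to Lyapunov. Lemma~\ref{static}-(ii) is a version of the Alexandrov inequalities of \cite{DK1,DK2}. Lemma~\ref{perturb} uses the usual flattening of a free boundary, as in \cite{Han,La}, and Step~1 of the main proof adapts a standard argument for gradient flows of convex functionals, see \cite{Br}. All these steps are proved below.

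Section~\ref{sec:var} introduces the coordinates and the variations of $J$. The stability theorem is stated and proved in Section~\ref{sec:flows}, by means of four lemmas whose proofs are collected in Section~\ref{sec:proofs}.

\section{The nonlocal perimeter and its variations on normal graphs}\label{sec:var}

Fix a smooth set $F\subset\T^3$ with boundary $\Gamma\neq\emptyset$, possibly disconnected. Let $\nu$ be its outer normal, $B$ its second fundamental form and $\pi$ the nearest point projection onto $\Gamma$. We write $\|f\|_s:=\|(1-\Delta_\tau)^{s/2}f\|_{L^2(\Gamma)}$ for the norm of $H^s(\Gamma)=W^{s,2}(\Gamma)$, and $\la\cdot,\cdot\ra$ for the $L^2(\Gamma)$ pairing. Sobolev norms on $\Omega:=\T^3\setminus\Gamma$ are taken separately on the two sides of $\Gamma$. The positive constants $c,C$, and the meaning of ``small'' for a function on $\Gamma$, depend only on $F$ and $\gamma$. We shall use the following classical facts.

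\begin{itemize}
\item[(a)] Let $s>1$ and let $R(x,Y)$ be smooth, with $R(x,0)=0$ and $D_YR(x,0)=0$. For every vector valued $Y\in H^s(\Gamma)$ with $\|Y\|_{L^\infty}$ small,
\begin{equation}\label{moser}
\|R(\cdot,Y)\|_s\le C_{R,s}\|Y\|_{L^\infty}\|Y\|_s .
\end{equation}
To see this, write $R=\sum S_{ij}(x,Y)Y_iY_j$ in charts and apply Moser's product and composition inequalities \cite[Chapter 13, \S10]{Tay}.
\item[(b)] If $w\in H^{5/2}(\Omega)$ has trace $f$ from both sides, then \cite[Chapter 2]{LM}
\begin{equation}\label{dirichlet}
\|w\|_{H^{5/2}(\Omega)}\le C\big(\|\Delta w\|_{H^{1/2}(\Omega)}+\|f\|_2\big).
\end{equation}
\item[(c)] We have $v_E=2\int_EG(\cdot,y)\,dy$, where the Green function $G$ of $\T^3$ is symmetric, smooth off the diagonal, and satisfies $|G(x,y)|\le C/|x-y|$. The $W^{2,4}$ estimate for the Laplacian gives
\begin{equation}\label{vC1}
\|v_E-v_{E'}\|_{C^1(\T^3)}\le C|E\Delta E'|^{1/4}.
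\end{equation}
If $E$ is smooth, $v_E$ is smooth up to $\pa E$ from each side \cite[Chapter 4]{McL}. In particular $v_F\in C^{1,1}(\T^3)$.
\end{itemize}

The second variation of $J$ at a critical set $F$ is given by the symmetric form (see \cite{ChSte,AFM})
\begin{equation}\label{Q}
Q(\vphi,\zeta):=\int_\Gamma\Big(D_\tau\vphi\cdot D_\tau\zeta+(4\gamma\,\pa_\nu v_F-|B|^2)\vphi\zeta\Big)+8\gamma\int_\Gamma\int_\Gamma G(x,y)\vphi(y)\zeta(x).
\end{equation}
It is bounded on $H^1(\Gamma)$, and $Q(\vphi,\vphi)\ge\|\vphi\|_1^2-C\|\vphi\|_0^2$. Set
\[
T:=\{\eta\cdot\nu:\eta\in\R^3\},\qquad T^\perp:=\Big\{\vphi\in L^2(\Gamma):\ \int_\Gamma\vphi=0,\ \int_\Gamma\vphi\,\nu=0\Big\},
\]
and let $P$ be the $L^2$-orthogonal projection onto $T$. Since $\int_\Gamma\nu=0$, the space of functions with zero average is $T\oplus T^\perp$.

\begin{definition}[Strict stability]
The set $F$ is a \emph{strictly stable critical set} if $H_{\pa F}+4\gamma v_F$ equals a constant $\lambda$ on $\Gamma$ and $Q(\vphi,\vphi)>0$ for every nonzero $\vphi\in T^\perp\cap H^1(\Gamma)$.
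\end{definition}

From now on $F$ is such a set.

\begin{remark}\label{compact}
Let $s>0$ and let $q$ be a bounded quadratic form on $H^s(\Gamma)$ satisfying the G\aa rding inequality $q(f)\ge c\|f\|_s^2-C\|f\|_0^2$. If $q$ is positive on the nonzero elements of $T^\perp\cap H^s$, then $q(f)\ge c'\|f\|_s^2$ on that space, for some $c'>0$. Indeed, $q+C\|\cdot\|_0^2$ is the square of an equivalent Hilbert norm. By Rellich's theorem $q$ therefore attains its minimum on $\{f\in T^\perp\cap H^s:\|f\|_0=1\}$. This minimum is positive, and the G\aa rding inequality gives the claim. In particular, as in \cite[Lemma 3.6]{AFM},
\begin{equation}\label{Qcoer}
Q(\vphi,\vphi)\ge c\|\vphi\|_1^2\qquad\text{for all }\vphi\in T^\perp\cap H^1(\Gamma).
\end{equation}
\end{remark}

We measure the height of a normal graph by the volume that it sweeps. The map $(x,r)\mapsto x+r\nu(x)$ has Jacobian $1+H_{\pa F}r+Kr^2$, with $K$ the Gauss curvature of $\Gamma$. For small $r$ we may therefore define
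\[
X(x,z):=x+r\nu(x),\qquad\text{where}\quad z=r+\tfrac12H_{\pa F}(x)r^2+\tfrac13K(x)r^3,
\]
and $X$ is a measure preserving diffeomorphism of $\Gamma\times(-z_0,z_0)$ onto a neighborhood of $\Gamma$.

Let $u\in C^2(\Gamma)$ be small in $C^1$. We put $X_u(x):=X(x,u(x))=x+\psi(x)\nu(x)$, denote by $E_u$ the corresponding deformation of $F$, with boundary $X_u(\Gamma)$, and write $v_u:=v_{E_u}$. The $C^1$ norms of $u$ and of the height $\psi$ are comparable, and $\|\psi\|_s\le C_s\|u\|_s$ for $s>1$ by \eqref{moser}. Since $X$ preserves measure,
\begin{equation}\label{volume}
|E_u|-|F|=\int_\Gamma u,\qquad |E_u\Delta E_{u'}|=\|u-u'\|_{L^1},\qquad \int_{\pa E_{u_t}}V_t\,\zeta=\la\dot u_t,\zeta\circ X_{u_t}\ra,
\end{equation}
where the last identity is obtained by differentiating $\int_{E_{u_t}}\zeta$ along a curve $u_t$. If $\chi$ is a fixed cut-off function around $\Gamma$, then $\Phi_u:=\id+\chi\,(\psi\nu)\circ\pi$ extends $X_u$ to a diffeomorphism of $\T^3$, with $\|\Phi_u-\id\|_{C^1}\le C\|u\|_{C^1}$. The trace theorem, applied to $\zeta\circ\Phi_u$, gives
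\begin{equation}\label{trace}
\|\zeta\circ X_u\|_{1/2}\le C\|\zeta\|_{H^1(\T^3)}.
\end{equation}

Next we read the curvature and the chemical potential on $\Gamma$:
\[
H(u):=H_{\pa E_u}\circ X_u,\qquad \mu(u):=H(u)+4\gamma\,v_u\circ X_u,\qquad g(u):=\mu(u)-\frac1{\mathcal H^2(\Gamma)}\int_\Gamma\mu(u).
\]
By \eqref{volume}, the first variation formula \cite{ChSte} becomes
\begin{equation}\label{first}
\frac d{dt}J(E_{u_t})=\la\mu(u_t),\dot u_t\ra .
\end{equation}
The area of $\pa E_u$ has the form $\int_\Gamma j(x,u,D_\tau u)$, with $j=j(x,z,p)$ smooth. Thus the case $\gamma=0$ of \eqref{first} says that
\begin{equation}\label{H}
H(u)=-\Div_\tau\big(j_p(x,u,D_\tau u)\big)+j_z(x,u,D_\tau u).
\end{equation}
As $\pa_zX(x,0)=\nu(x)$, the linearization of \eqref{H} at $u=0$ is the Jacobi operator $-\Delta_\tau-|B|^2$.

Finally, for small $\sigma\in\R^3$ the implicit function theorem gives $F+\sigma=E_{\xi_\sigma}$, with $\xi_\sigma(x)$ smooth in $(\sigma,x)$ and
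\begin{equation}\label{xi}
\xi_\sigma=\sigma\cdot\nu+O(|\sigma|^2),\qquad \int_\Gamma\xi_\sigma=0,\qquad \mu(\xi_\sigma)=\lambda.
\end{equation}

The next two lemmas, proved in Section~\ref{sec:proofs}, do not involve the flows.

\begin{lemma}[Derivative of the chemical potential]\label{hessian}
There are bilinear forms $Q_u$ on $H^1(\Gamma)$, defined for $u\in C^2(\Gamma)$ small in $C^1$, such that
\begin{equation}\label{Qcont}
|Q_u(\vphi,\zeta)-Q(\vphi,\zeta)|\le\omega(\|u\|_{C^1})\|\vphi\|_1\|\zeta\|_1,\qquad \lim_{r\to0}\omega(r)=\omega(0)=0,
\end{equation}
and the following holds. If $t\mapsto u_t$ is a $C^1$ curve in $C^2(\Gamma)$, with $\|u_t\|_{C^1}$ small, then $t\mapsto\mu(u_t)$ is a $C^1$ curve in $C^0(\Gamma)$ and
\begin{equation}\label{chain}
\Big\la\frac d{dt}\mu(u_t),\zeta\Big\ra=Q_{u_t}(\dot u_t,\zeta)\qquad\text{for all }\zeta\in H^1(\Gamma).
\end{equation}
\end{lemma}

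\begin{lemma}[The chemical potential controls the set]\label{static}
Let $u\in C^\infty(\Gamma)$ be small in $C^1$.
\begin{itemize}
\item[(i)] If $\theta=\frac12$, or if $\theta=1$ and $\gamma=0$, then $\|u\|_{2+\theta}\le C\big(\|g(u)\|_\theta+\|u\|_{L^1}\big)$.
\item[(ii)] If $\int_\Gamma u=0$, there is $\sigma\in\R^3$ with $|\sigma|\le C\|u\|_{L^1}$ and $\|u-\xi_\sigma\|_1\le C\|g(u)\|_0$.
\end{itemize}
\end{lemma}

\section{Nonlinear stability for the two flows}\label{sec:flows}

We treat the two motions together by setting
\[
\theta:=\tfrac12\quad\text{for \eqref{MS}},\qquad\qquad\theta:=1\ \text{ and }\ \gamma=0\quad\text{for \eqref{SD}}.
\]
Let $U$ be a tubular neighborhood of $\Gamma$ in which $\pi$ and the signed distance are smooth, and let $h^{2,\alpha}(\Gamma)$ be the closure of $C^\infty(\Gamma)$ in $C^{2,\alpha}(\Gamma)$. We denote by $\mathfrak h^{2,\alpha}_M(F,U)$ the class of sets obtained from $F$ by moving each $x\in\Gamma$, within $U$, to $x+\psi(x)\nu(x)$, where $\psi\in h^{2,\alpha}(\Gamma)$ and $\|\psi\|_{C^{2,\alpha}}\le M$. For such a set, $\D(E):=+\infty$ if the chemical potential is not in $H^\theta(\pa E)$.

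\begin{definition}[Classical solutions]
A \emph{classical solution} with initial datum $E_0$ is a family of smooth sets $E_t$, depending smoothly on $t\in(0,T^*)$, which satisfies \eqref{MS} or \eqref{SD} and tends to $E_0$ in $C^{2,\alpha}$ as $t\to0^+$.
\end{definition}

The only parabolic result that we need is the following one, due to \cite{EN} for \eqref{MS} and to \cite{EMS} for \eqref{SD}. Those papers are set in Euclidean space. We use the periodic form, which is also the starting point of \cite{AFJM}.

\begin{theorem}[Short-time existence and uniqueness, \cite{EN,EMS}]\label{local}
Given $M>0$ and $\alpha\in(0,1)$, there is $T_0>0$ such that every $E_0\in\mathfrak h^{2,\alpha}_M(F,U)$ whose height is small in $C^1$ is the initial datum of a unique maximal classical solution, and its lifespan $T^*$ is at least $T_0$.
\end{theorem}

\begin{theorem}[Main result]\label{main}
Let $F\subset\T^3$ be a strictly stable critical set, and consider either flow. There are $C,\kappa>0$, depending only on $F$ and $\gamma$, and for all $M>0$ and $\alpha\in(0,1)$ there is $\delta_0>0$, such that the following holds. If $E_0\in\mathfrak h^{2,\alpha}_M(F,U)$ and
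\[
|E_0|=|F|,\qquad|E_0\Delta F|\le\delta_0,\qquad\D(E_0)\le\delta_0,
\]
then the classical solution with datum $E_0$ exists for all $t>0$. Moreover, there is $\sigma\in\R^3$ with $|\sigma|\le C\sqrt{\delta_0}$ such that, for every $t>0$,
\[
\pa E_t=\{x+\psi_{\sigma,t}(x)\nu_{F+\sigma}(x):x\in\pa F+\sigma\},\qquad
\|\psi_{\sigma,t}\|_{W^{2+\theta,2}(\pa F+\sigma)}\le C\sqrt{\D(E_0)}\,\mathrm e^{-\kappa t}.
\]
\end{theorem}

Before the proof we write the flows on $\Gamma$ and state two more lemmas. For $u\in C^2(\Gamma)$ small in $C^1$, let $\Lambda_u:H^\theta(\Gamma)\to H^{-\theta}(\Gamma)$ be the symmetric operator defined by
\[
\la\Lambda_uf,f\ra:=
\begin{cases}
\min\big\{\int_{\T^3}|Dw|^2:\ w\in H^1(\T^3),\ w\circ X_u=f\big\}&\text{if }\theta=\frac12,\\[4pt]
\int_{\pa E_u}|D_\tau(f\circ X_u^{-1})|^2&\text{if }\theta=1,
\end{cases}
\]
and set $\Lambda:=\Lambda_0$. The operator $\Lambda_u$ vanishes on constants, its values have zero average, and $\D(E_u)=\la\Lambda_ug(u),g(u)\ra$. By \eqref{volume} and an integration by parts, both \eqref{MS} and \eqref{SD} read
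\begin{equation}\label{flow}
\dot u_t=-\Lambda_{u_t}\,g(u_t).
\end{equation}
In particular $\int_\Gamma u_t$ is conserved. Changing variables by $\Phi_u$, we find
\begin{equation}\label{comparable}
\tfrac12\la\Lambda f,f\ra\le\la\Lambda_uf,f\ra\le2\la\Lambda f,f\ra\le C\|f\|_\theta^2,\qquad\text{and hence}\qquad\|\Lambda_uf\|_{-\theta}\le C\|f\|_\theta.
\end{equation}
If $\theta=1$, then $\Lambda=-\Delta_\tau$. If $\theta=\frac12$, then $\Lambda$ is the sum of the Dirichlet-to-Neumann maps of $F$ and of its complement, an elliptic pseudodifferential operator of order one \cite[Chapter 7, \S11]{Tay}. In both cases $\Lambda$ is bounded from $H^{s+2\theta}$ to $H^s$ for every $s$, and
\begin{equation}\label{elliptic}
\|f\|_\theta^2\le C\big(\la\Lambda f,f\ra+\|f\|_0^2\big),\qquad\|f\|_{1+2\theta}\le C\big(\|\Lambda f\|_1+\|f\|_0\big).
\end{equation}

\begin{lemma}[Coercivity]\label{coercive}
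Let $u\in C^2(\Gamma)$ be small in $C^1$ and let $g=g(u)\in H^\theta(\Gamma)$. Then the three quantities $\|g\|_\theta^2$, $\la\Lambda g,g\ra$ and $\D(E_u)$ are comparable. If $u$ is smooth, then also
\[
Q(\Lambda g,\Lambda g)\ge c\|g\|_{1+2\theta}^2.
\]
\end{lemma}

\begin{lemma}[Perturbation of $\Lambda$]\label{perturb}
If $u,f\in C^\infty(\Gamma)$ and $\|u\|_{2+\theta}$ is small, then
\[
\|\Lambda_uf-\Lambda f\|_1\le C\|u\|_{2+\theta}\|f\|_{1+2\theta}.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Fix $\e>0$ such that the above statements about functions small in $C^1$ hold when $\|u\|_{C^1}\le\e$, and such that $\omega\le\frac12$ on $[0,\e]$. We shall decrease $\delta_0\in(0,1)$ finitely many times. By the Arzel\`a--Ascoli theorem, the heights of sets $E\in\mathfrak h^{2,\alpha}_M(F,U)$ tend to zero in $C^1$ as $|E\Delta F|\to0$. So we may assume that the initial set is $E_{u_0}$, with $\|u_0\|_{C^1}\le\e/2$ and $\int_\Gamma u_0=0$. As long as $E_t$ is a small graph we write $E_t=E_{u_t}$ and $g_t:=g(u_t)$. Set $d:=\sqrt{\D(E_0)}$, so that $\|g_0\|_\theta\le Cd$ by Lemma~\ref{coercive}.

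\medskip
\noindent{\bf Step 1.} {\it (The initial time)} The convergence $E_t\to E_0$ in $C^{2,\alpha}$ does not by itself control $\D(E_t)$. We claim that, nevertheless,
\begin{equation}\label{start}
\|g_{t_n}\|_\theta\le Cd\qquad\text{for some sequence }t_n\to0^+.
\end{equation}
For small $h>0$ put $I:=\int_0^h\|g_t\|_\theta^2\,dt$ and $\vphi:=u_h-u_0$. By \eqref{first}, \eqref{flow}, \eqref{comparable} and Lemma~\ref{coercive},
\[
cI\le J(E_0)-J(E_h)<\infty,\qquad\|\vphi\|_{-\theta}\le C\sqrt{hI}.
\]
By \eqref{Qcont} and $\|\vphi\|_0^2\le\|\vphi\|_1\|\vphi\|_{-\theta}$, for $s\in[0,1]$ we have
\[
Q_{u_0+s\vphi}(\vphi,\vphi)\ge\tfrac12\|\vphi\|_1^2-C\|\vphi\|_0^2\ge-C\|\vphi\|_{-\theta}^2.
\]
As $\vphi$ has zero average, Taylor's formula together with \eqref{first} and \eqref{chain} yields
\[
cI\le J(E_0)-J(E_h)=-\la g_0,\vphi\ra-\int_0^1(1-s)\,Q_{u_0+s\vphi}(\vphi,\vphi)\,ds\le Cd\sqrt{hI}+ChI.
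\]
Thus $I\le Cd^2h$ for all small $h$, and \eqref{start} follows.

\medskip
\noindent{\bf Step 2.} {\it (The energy estimate)} Let $\e_1>0$ be so small that $\|u\|_{2+\theta}\le\e_1$ implies $\|u\|_{C^1}\le\e/2$ and allows the use of Lemma~\ref{perturb}. Consider an interval of positive times on which $\|u_t\|_{2+\theta}\le\e_1$, and set
\[
\rho(t):=\la\Lambda g_t,g_t\ra^{1/2}.
\]
The curve $g_t$ is $C^1$ in $L^2(\Gamma)$ by Lemma~\ref{hessian}. It is also continuous in $H^{2\theta}(\Gamma)$, by the smoothness of the flow and, if $\gamma>0$, by \eqref{vC1}. Since $\rho^2(t)-\rho^2(s)=\la g_t-g_s,\Lambda(g_t+g_s)\ra$, the function $\rho^2$ is $C^1$, with derivative $2\la\dot g_t,\Lambda g_t\ra$. As $\Lambda g_t$ has zero average, \eqref{chain} and \eqref{flow} give \eqref{idea}. Dropping the index $t$ and using Lemma~\ref{coercive}, \eqref{Qcont} and Lemma~\ref{perturb}, we get
\begin{align*}
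\tfrac12(\rho^2)'&=-Q(\Lambda g,\Lambda g)-(Q_u-Q)(\Lambda g,\Lambda g)-Q_u(\Lambda_ug-\Lambda g,\Lambda g)\\
&\le-\big(c-C\omega(\|u\|_{C^1})-C\|u\|_{2+\theta}\big)\|g\|_{1+2\theta}^2\le-\tfrac c2\|g\|_{1+2\theta}^2,
\end{align*}
once $\e_1$ is fixed small enough, depending only on $F$ and $\gamma$. Since $\rho\le C\|g\|_{1+2\theta}$, there is $\kappa>0$ such that
\[
\rho'\le-c\|g\|_{1+2\theta}\le-\kappa\rho\qquad\text{wherever }\rho>0.
\]
If $\rho$ vanishes at some time, then $\rho$ and $g$ vanish on the rest of the interval. Moreover $\|\dot u\|_1=\|\Lambda_ug\|_1\le C\|g\|_{1+2\theta}$ by Lemma~\ref{perturb}. Therefore, for all $s<t$ in the interval,
\begin{equation}\label{decay}
\rho(t)\le\rho(s)\,\mathrm e^{-\kappa(t-s)},\qquad\|u_t-u_s\|_1+\int_s^t\|g_r\|_{1+2\theta}\,dr\le C\rho(s).
\end{equation}

\medskip
\noindent{\bf Step 3.} {\it (The flow stays close to $F$)} For large $n$ we have $\|u_{t_n}\|_{L^1}\le2\delta_0$. So \eqref{start} and Lemma~\ref{static}-(i) give $\|u_{t_n}\|_{2+\theta}\le C\sqrt{\delta_0}<\e_1$. Let $[t_n,\bar t)\subset(0,T^*)$ be the maximal interval on which $E_t$ is a graph with $\|u_t\|_{2+\theta}<\e_1$. There \eqref{decay} and the same lemma yield
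\[
\|u_t\|_{2+\theta}\le C\big(\rho(t)+\|u_t-u_{t_n}\|_{L^1}+\|u_{t_n}\|_{L^1}\big)\le C\sqrt{\delta_0}\le\e_1/2,
\]
if $\delta_0$ is small. By continuity, $\bar t=T^*$. Letting $n\to\infty$, we conclude that \eqref{decay} holds for all $0<s<t<T^*$, and that
\begin{equation}\label{global}
\rho(t)\le Cd\,\mathrm e^{-\kappa t},\qquad\|u_t\|_{2+\theta}\le C\sqrt{\delta_0}\qquad\text{for all }t\in(0,T^*).
\end{equation}

\medskip
\noindent{\bf Step 4.} {\it (Global existence)} Suppose that $\|g_t\|_{1+2\theta}\le1$ at some time $t\in(0,T^*)$. Then $g_t$ is bounded in $C^{0,\beta}$ for every $\beta<1$. The same is true of $H(u_t)$, because $v_{u_t}\circ X_{u_t}$ is bounded in $C^1$ by \eqref{vC1} and the average of $H(u_t)$ is bounded by \eqref{H}. In nondivergence form, \eqref{H} reads
\[
-j_{pp}(x,u_t,D_\tau u_t):D_\tau^2u_t=H(u_t)+b(x,u_t,D_\tau u_t),
\]
with $b$ smooth and $j_{pp}$ close to the identity. By \eqref{global}, $u_t$ is bounded in $C^{1,1/4}$. The Schauder estimate \cite[Chapter 6]{GT}, used first with exponent $\frac14$ and then with exponent $\alpha$, shows that $E_t\in\mathfrak h^{2,\alpha}_{M_1}(F,U)$, where $M_1$ depends only on $F$, $\gamma$ and $\alpha$.

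Let $T_0$ be given by Theorem~\ref{local} for the bound $\max\{M,M_1\}$, so that $T^*\ge T_0$. By \eqref{decay} and \eqref{global}, for small $\delta_0$,
\[
\int_0^{T^*}\|g_t\|_{1+2\theta}\,dt\le C\sqrt{\delta_0}<T_0.
\]
If $T^*$ were finite, we would thus have $\|g_t\|_{1+2\theta}\le1$ at some $t\in(T^*-T_0,T^*)$. Restarting from $E_t$ would prolong the solution to the time $t+T_0>T^*$. Hence $T^*=\infty$.

\medskip
\noindent{\bf Step 5.} {\it (Convergence to a translate)} By \eqref{decay} and \eqref{global}, there is $u_\infty\in H^1(\Gamma)$ with $\|u_t-u_\infty\|_1\le Cd\,\mathrm e^{-\kappa t}$. Lemma~\ref{static}-(ii) provides vectors $\sigma_t$ with $|\sigma_t|\le C\sqrt{\delta_0}$ and $\|u_t-\xi_{\sigma_t}\|_1\to0$. If $\sigma$ is a limit point of $\sigma_t$ as $t\to\infty$, then $u_\infty=\xi_\sigma$.

For every $t>0$ the map $\pi\circ(X_{u_t}-\sigma)$ is $C^1$-close to the identity of $\Gamma$, hence a diffeomorphism. Therefore $E_t-\sigma=E_{\tilde u_t}$ for a smooth $\tilde u_t$ with $\|\tilde u_t\|_{C^1}\le C(\|u_t\|_{C^1}+|\sigma|)\le\e$. By \eqref{volume}, Lemma~\ref{coercive} and the translation invariance of $\D$,
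\[
\|\tilde u_t\|_{L^1}=|E_t\Delta(F+\sigma)|=\|u_t-u_\infty\|_{L^1},\qquad\|g(\tilde u_t)\|_\theta\le C\sqrt{\D(E_t)}\le C\rho(t).
\]
Lemma~\ref{static}-(i) now gives $\|\tilde u_t\|_{2+\theta}\le Cd\,\mathrm e^{-\kappa t}$ for all $t>0$. The height of $E_{\tilde u_t}$, which is $\psi_{\sigma,t}(\cdot+\sigma)$, obeys the same bound.
\end{proof}

\section{Proofs of the lemmas}\label{sec:proofs}

\subsection{The chemical potential}

\begin{proof}[Proof of Lemma~\ref{hessian}]
Since $X$ preserves measure,
\[
v_{u_t}(y)-v_{u_s}(y)=2\int_s^t\big\la G(y,X_{u_r}(\cdot)),\dot u_r\big\ra\,dr\qquad\text{for }y\in\T^3.
\]
The integrand is continuous in $(y,r)$, because the singularity of $G$ is uniformly integrable on the surfaces $\pa E_{u_r}$. By \eqref{vC1}, $Dv_{u_t}(y)$ is continuous in $(y,t)$ as well. So $v_{u_t}(y)$ is of class $C^1$ in $(y,t)$. The chain rule and \eqref{H} then show that $\mu(u_t)$ is a $C^1$ curve in $C^0(\Gamma)$ and that \eqref{chain} holds with
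\begin{align*}
Q_u(\vphi,\zeta):={}&\int_\Gamma D^2_{(z,p)}j(x,u,D_\tau u)\big[(\vphi,D_\tau\vphi),(\zeta,D_\tau\zeta)\big]\\
&+4\gamma\int_\Gamma Dv_u(X_u)\cdot\pa_zX(x,u)\,\vphi\zeta+8\gamma\int_\Gamma\int_\Gamma G(X_u(x),X_u(y))\vphi(y)\zeta(x).
\end{align*}
At $u=0$ the first term is the form of the Jacobi operator, so $Q_0$ is the form \eqref{Q}.

As $\|u\|_{C^1}\to0$, the coefficients of the first two terms converge uniformly, by the smoothness of $j$ and by \eqref{vC1}. The symmetric kernel of the third term is bounded by $C/|x-y|$ and converges uniformly away from the diagonal. Hence
\[
\sup_{x\in\Gamma}\int_\Gamma|G(X_u(x),X_u(y))-G(x,y)|\,d\mathcal H^2(y)\to0,
\]
and by Schur's test the third term converges in norm as a form on $L^2(\Gamma)$. This proves \eqref{Qcont}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{static}]
(i) Expand $j_p$ and $j_z$ in \eqref{H} to first order at $(z,p)=0$, and apply \eqref{moser} to the remainders, with $Y=(u,D_\tau u)$ and $s=1+\theta$. We obtain
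\[
H(u)-H(0)=-\Delta_\tau u-|B|^2u+N,\qquad\|N\|_\theta\le C\|u\|_{C^1}\|u\|_{2+\theta}.
\]
Since $\mu(0)$ is constant, it follows that
\begin{equation}\label{poisson}
-\Delta_\tau u=g(u)+|B|^2u-N-4\gamma\,(v_u\circ X_u-v_F)+\text{constant}\qquad\text{on }\Gamma.
\end{equation}
Integration over $\Gamma$ bounds the constant by the other terms on the right.

The nonlocal term is present only for $\theta=\frac12$. The function $\zeta:=v_u-v_F$ has zero average in $\T^3$, so by \eqref{trace} and the Poincar\'e inequality
\[
\int_{\T^3}|D\zeta|^2=2\int_{\T^3}(\chi_{E_u}-\chi_F)\zeta=2\int_0^1\la u,\zeta\circ X_{su}\ra\,ds\le C\|u\|_0\|D\zeta\|_{L^2(\T^3)}.
\]
Using \eqref{trace} again, we get $\|\zeta\circ X_u\|_{1/2}\le C\|u\|_0$. Also $\|v_F\circ X_u-v_F\|_1\le C\|u\|_1$, because $v_F\in C^{1,1}$. Thus $\|v_u\circ X_u-v_F\|_{1/2}\le C\|u\|_1$, and in both cases \eqref{poisson} gives
\[
\|u\|_{2+\theta}=\|(1-\Delta_\tau)u\|_\theta\le C\big(\|g(u)\|_\theta+\|u\|_1+\|u\|_{C^1}\|u\|_{2+\theta}\big).
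\]
The last term is absorbed on the left. We conclude by the inequality $\|u\|_1\le\eta\|u\|_{2+\theta}+C_\eta\|u\|_{L^1}$, valid for every $\eta>0$.

(ii) By \eqref{xi}, the smooth map $\sigma\mapsto P\xi_\sigma\in T$ has surjective differential at $0$. Hence there is $\sigma$ with $P\xi_\sigma=Pu$ and $|\sigma|\le C\|Pu\|_0\le C\|u\|_{L^1}$. Then $\vphi:=u-\xi_\sigma$ lies in $T^\perp$, and the segment from $\xi_\sigma$ to $u$ is small in $C^1$. Since $\mu(\xi_\sigma)$ is constant, Lemma~\ref{hessian} and \eqref{Qcoer} give
\[
c\|\vphi\|_1^2\le\int_0^1Q_{\xi_\sigma+s\vphi}(\vphi,\vphi)\,ds=\la\mu(u)-\mu(\xi_\sigma),\vphi\ra=\la g(u),\vphi\ra\le\|g(u)\|_0\|\vphi\|_1.\qedhere
\]
\end{proof}

\subsection{The Dirichlet forms}

\begin{proof}[Proof of Lemma~\ref{coercive}]
Consider the bounded quadratic forms
\[
q_1(f):=\la\Lambda f,f\ra\ \text{ on }H^\theta(\Gamma),\qquad q_2(f):=Q(\Lambda f,\Lambda f)\ \text{ on }H^{1+2\theta}(\Gamma).
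\]
Both satisfy a G\aa rding inequality by \eqref{elliptic}. For $q_2$, one first obtains $q_2(f)\ge c\|f\|_{1+2\theta}^2-C\|f\|_{2\theta}^2$ and then interpolates. We check that both are positive definite on $T^\perp$.

Let $f\in T^\perp$ and $q_1(f)=0$. If $\theta=\frac12$, the harmonic extension of $f$ is constant on $\T^3$, so $f=0$. If $\theta=1$, then $D_\tau f=0$ and $\gamma=0$. Hence $Q(f,f)=-\int_\Gamma|B|^2f^2\le0$, and $f=0$ by strict stability.

Next, \eqref{chain} along the curve $t\mapsto\xi_{t\eta}$, on which $\mu$ is constant, shows that $Q(\eta\cdot\nu,\cdot)=0$ for all $\eta\in\R^3$. Let $f\in T^\perp$ and $q_2(f)\le0$. Write $\Lambda f=\eta\cdot\nu+\vphi$ with $\vphi\in T^\perp$. Then $Q(\vphi,\vphi)=q_2(f)\le0$, so $\vphi=0$. Therefore $q_1(f)=\la\eta\cdot\nu,f\ra=0$, and again $f=0$. By Remark~\ref{compact}, both forms are coercive on $T^\perp$.

It remains to show that $g$ is close to $T^\perp$. For $E=E_u$ we have $\int_{\pa E}\nu_E=\int_{\pa E}H_{\pa E}\nu_E=0$, and
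\[
\int_{\pa E}v_E\nu_E=\int_{\T^3}(\chi_E-|E|)Dv_E=-\frac12\int_{\T^3}\Delta v_E\,Dv_E=0.
\]
Thus $\int_\Gamma g\,n_u=0$, where $n_u$ is $\nu_E\circ X_u$ times the Jacobian of $X_u$. Since $|n_u-\nu|\le C\|u\|_{C^1}$ and $T$ is a finite dimensional space of smooth functions,
\[
\|Pg\|_{1+2\theta}\le C\Big|\int_\Gamma g\,\nu\Big|\le C\|u\|_{C^1}\|g\|_0.
\]
Now $g-Pg\in T^\perp$. For $(q,s)=(q_1,\theta)$ and, when $u$ is smooth, for $(q,s)=(q_2,1+2\theta)$, we deduce that
\[
q(g)\ge q(g-Pg)-C\|u\|_{C^1}\|g\|_s^2\ge c\|g\|_s^2
\]
if $\|u\|_{C^1}$ is small. Together with \eqref{comparable}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{perturb}]
Let first $\theta=1$. A change of variables gives $\Lambda_uf=-\Div_\tau(AD_\tau f)$, where $A=A(x,u,D_\tau u)$ is smooth in its arguments and $A(x,0,0)=I$. By \eqref{moser}, $\|A-I\|_2\le C\|u\|_3$. As $H^2(\Gamma)$ is an algebra,
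\[
\|\Lambda_uf-\Lambda f\|_1\le C\|(A-I)D_\tau f\|_2\le C\|u\|_3\|f\|_3.
\]

Let now $\theta=\frac12$. By the inverse trace theorem, $X_u-\id=\psi\nu$ has a smooth extension $Z$ to $\T^3$ with $\|Z\|_{H^3(\T^3)}\le C\|u\|_{5/2}$. Since $H^3(\T^3)\subset C^1$, the map $\Phi:=\id+Z$ is a diffeomorphism of $\T^3$ extending $X_u$. Since $H^2(\T^3)$ is an algebra, the matrix
\[
A:=(\det D\Phi)(D\Phi)^{-1}(D\Phi)^{-T}\qquad\text{satisfies}\qquad\|A-I\|_{H^2(\T^3)}\le C\|u\|_{5/2}.
\]
Multiplication by $A-I$ thus has norm at most $C\|u\|_{5/2}$ on $L^2(\Omega)$ and on $H^2(\Omega)$, and so, by interpolation, on $H^{3/2}(\Omega)$.

Let $w_0$ be the harmonic extension of $f$ to $\Omega$. Let $w$ be the harmonic extension of $f\circ X_u^{-1}$ to $\T^3\setminus\pa E_u$, composed with $\Phi$. Both are smooth up to $\Gamma$ from each side, and equal $f$ on $\Gamma$. Changing variables in the Dirichlet integral, we find
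\[
\Div(ADw)=0\ \text{ in }\Omega,\qquad\Lambda_uf=-[ADw\cdot\nu],\qquad\Lambda f=-[Dw_0\cdot\nu].
\]
Set $Y:=(A-I)Dw$, so that $-\Delta w=\Div Y$ in $\Omega$. By \eqref{dirichlet},
\[
\|Y\|_{H^{3/2}(\Omega)}\le C\|u\|_{5/2}\|w\|_{H^{5/2}(\Omega)}\le C\|u\|_{5/2}\big(\|Y\|_{H^{3/2}(\Omega)}+\|f\|_2\big),
\]
whence $\|Y\|_{H^{3/2}(\Omega)}\le C\|u\|_{5/2}\|f\|_2$. Applied to $w-w_0$, \eqref{dirichlet} also gives $\|w-w_0\|_{H^{5/2}(\Omega)}\le C\|Y\|_{H^{3/2}(\Omega)}$. Since the traces from the two sides are bounded from $H^{3/2}(\Omega)$ to $H^1(\Gamma)$, we conclude that
\[
\|\Lambda_uf-\Lambda f\|_1=\big\|[(Y+D(w-w_0))\cdot\nu]\big\|_1\le C\|u\|_{5/2}\|f\|_2.\qedhere
\]
\end{proof}

\end{document}
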